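\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\mbC}{\mathbb C}
\newcommand{\oM}{\overline{\mathcal M}}
\newcommand{\og}{\overline g}
\newcommand{\oh}{\overline h}
\newcommand{\of}{\overline f}
\newcommand{\ovr}{\overline r}
\def\d{{\partial}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\hcA}{\widehat{\mathcal A}}
\newcommand{\hLambda}{\widehat\Lambda}
\newcommand{\hOmega}{\widehat\Omega}
\newcommand{\tOmega}{\widetilde\Omega}
\newcommand{\hE}{\widehat E}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\bB}{\mathbf B}
\newcommand{\bD}{\mathbf D}
\newcommand{\bE}{\mathbf E}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bX}{\mathbf X}
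\newcommand{\bPhi}{\mathbf\Phi}
\newcommand{\bOmega}{\widetilde{\mathbf\Omega}}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[The semisimple DR hierarchy is bihamiltonian: a direct proof]{A direct proof that the DR hierarchy is bihamiltonian in the semisimple case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Buryak, Rossi and Shadrin conjectured that an explicit differential operator gives a second Hamiltonian structure for the double ramification (DR) hierarchy of a homogeneous cohomological field theory. Buryak and Rossi deduced the semisimple case from the equivalence of the DR and Dubrovin--Zhang hierarchies and from the polynomiality of the second Dubrovin--Zhang bracket. We give a short proof that uses neither result. From the Givental--Teleman formula, Hain's formula and the $\lambda_g$ formula we derive one quadratic relation between two-point DR integrals. The bihamiltonian recursion follows from this relation at once. The relation also gives an explicit change of variables in which the Jacobi identity is evident.
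\end{abstract}


\maketitle

\section{Introduction}

The double ramification (DR) hierarchy, introduced by Buryak in~\cite{Bur15}, is an integrable system of Hamiltonian PDEs attached to any cohomological field theory (CohFT). Its Hamiltonians collect the integrals of the CohFT against the classes $\lambda_g\DR_g\psi_1^d$, and its Poisson operator has constant coefficients. If the CohFT is homogeneous, the dispersionless limit of the hierarchy has a second Poisson operator, due to Dubrovin~\cite{Dub96}. In~\cite{BRS21} Buryak, Rossi and Shadrin wrote down a deformation $K^\DR$ of Dubrovin's operator and conjectured that it makes the whole hierarchy bihamiltonian.

\medskip

The genus one approximation of the conjecture was studied in~\cite{BB21}, and Buryak and Rossi~\cite{BR24} proved the conjecture for all semisimple CohFTs. Nonsemisimple examples were derived from their theorem in~\cite{CMS26}. The proof in~\cite{BR24} passes through the Dubrovin--Zhang (DZ) hierarchy~\cite{DZ01}. It takes a polynomial second bracket from the theorem of Liu, Wang and Zhang~\cite{LWZ21} and moves it to the DR side by the DR/DZ equivalence~\cite{BLS24}. It then identifies the result with $K^\DR$, by means of a calculus of singular Miura transformations and the results of~\cite{BS22}.

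\medskip

In this paper we prove the same theorem directly. The DZ hierarchy, singular transformations and the results of \cite{LWZ21,BLS24,BS22} play no role, and we do not assume the genus zero case or the commutativity of the Hamiltonians. Our geometric input consists of three standard formulas, recalled in Section~\ref{section:trees}: the Givental--Teleman formula for a semisimple CohFT, Hain's formula $\lambda_g\DR_g=\lambda_g\Theta^g/g!$ together with the vanishing $\lambda_g\Theta^{g+1}=0$, and the $\lambda_g$ formula.

\medskip

The idea is to replace $\DR_g$ by $e^\Theta$. In the Givental--Teleman formula this only multiplies the inverse $R$-matrix by the heat operator $e^{z\d_x^2/2}$, and what remains at the vertices are $\lambda_g$ integrals, that is, multinomial coefficients. An evident symmetry of these coefficients, conjugated by the $R$-matrix and the heat operator, becomes a quadratic relation between two-point DR integrals (Proposition~\ref{proposition:relation}). The rest is algebra. The relation gives the bihamiltonian recursion, and it shows that a change of variables built from the Hamiltonian densities turns a suitable extension of the Poisson pencil into an operator that does not depend on the fields (Proposition~\ref{proposition:Darboux}).

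\medskip

Several ingredients have precedents. Givental's theory was used to prove the polynomiality of the first DZ bracket in~\cite{BPS12}. Conjugating Virasoro operators by the $R$-matrix is the method of Givental's proof of the Virasoro constraints~\cite{Giv01}. The link between such constraints and $\lambda_g$ integrals goes back to~\cite{GP98}; see~\cite{Wan24} for semisimple targets. The expansion of $e^\Theta$ over trees is due to Pixton~\cite{JPPZ17,CJ18}, and $e^\Theta$ was treated as a partial CohFT of infinite rank in~\cite{BR21}. Finally, the consequence~\eqref{eq:first relation} of our relation is an operator form of the formula of~\cite{BSSZ15} for psi-classes on the DR cycle, on which the recursions of~\cite{BR16} are based.

\subsection*{Notation and conventions}

\begin{itemize}
\item Repeated upper and lower Greek indices are summed over. Cohomology has complex coefficients, and sums involving $\oM_{g,n}$ run over the stable range only.

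\smallskip

\item We abbreviate $\d_x$ to $\d$. Juxtaposition of operators means composition, and $P(f)$ is the result of applying an operator $P$ to $f$.
\end{itemize}

\section{DR hierarchy}

Let $V$ be a vector space with a basis $e_1,\ldots,e_N$, a nondegenerate symmetric bilinear form $\eta=(\eta_{\alpha\beta})$ and a vector $e$. A \emph{CohFT}~\cite{KM94} is a collection of $S_n$-equivariant linear maps $c_{g,n}\colon V^{\otimes n}\to H^{\mathrm{even}}(\oM_{g,n})$ subject to two kinds of axioms. The \emph{splitting axioms} say that the pullback of $c_{g,n}$ under a gluing map is obtained by inserting $\eta^{\alpha\beta}e_\alpha\otimes e_\beta$ at the two glued points. The \emph{unit axioms} say that inserting $e$ amounts to pulling back under the forgetful map $\pi\colon\oM_{g,n+1}\to\oM_{g,n}$, and that $c_{0,3}(v\otimes w\otimes e)=\eta(v,w)$. The formula $\eta(v_1\bullet v_2,v_3)=c_{0,3}(v_1\otimes v_2\otimes v_3)$ defines a commutative associative product on $V$. The CohFT is \emph{semisimple} if this algebra has no nonzero nilpotents.

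\begin{definition}
A CohFT is \emph{homogeneous} if there are a grading $\deg e_\alpha=q_\alpha\in\mbC$ with $\deg e=0$, a vector $\ovr=r^\alpha e_\alpha$ and a number $\delta\in\mbC$ such that
$$
\Deg c_{g,n}(\otimes_{i=1}^n e_{\alpha_i})+\pi_*c_{g,n+1}(\otimes_{i=1}^n e_{\alpha_i}\otimes\ovr)=\Big(\sum_{i=1}^n q_{\alpha_i}+\delta(g-1)\Big)c_{g,n}(\otimes_{i=1}^n e_{\alpha_i}),
$$
where $\Deg$ multiplies $H^{2k}$ by $k$.
\end{definition}

For a homogeneous CohFT define $\mu,A\in\End(V)$ by
$$
\mu(e_\alpha):=\mu_\alpha e_\alpha,\quad\mu_\alpha:=q_\alpha-\tfrac{\delta}{2},\qquad A(e_\alpha)=A^\beta_\alpha e_\beta:=\ovr\bullet e_\alpha.
$$
With $*$ denoting the adjoint with respect to $\eta$, we have $\mu^*=-\mu$ and $A^*=A$.

\medskip

We use the following language from the formal calculus of variations.
\begin{itemize}
\item The rings of \emph{differential polynomials} are $\cA_u:=\mbC[[u^\alpha_0]][u^\alpha_k]_{k\ge1}$ and $\hcA_u:=\cA_u[[\eps]]$, with the derivation $\d(u^\alpha_k)=u^\alpha_{k+1}$. We put $u^\alpha:=u^\alpha_0$ and $u:=u^\alpha e_\alpha$.

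\smallskip

\item A \emph{local functional} $\of=\int f\,dx$ is an element of $\hLambda_u:=\hcA_u/(\mbC[[\eps]]\oplus\d\hcA_u)$. It vanishes if and only if all its variational derivatives $\frac{\delta\of}{\delta u^\alpha}:=\sum_k(-\d)^k\big(\frac{\d f}{\d u^\alpha_k}\big)$ do. Its \emph{gradient} is $\nabla\of:=\eta^{\alpha\beta}\frac{\delta\of}{\delta u^\beta}e_\alpha$.

\smallskip

\item An \emph{operator} is a sum $P=\sum_iP_i\d^i$ with $P_i\in\End(V)\otimes\hcA_u$, finite at each power of $\eps$. Its adjoint is $P^*:=\sum_i(-\d)^iP_i^*$. The \emph{linearization} of $f^\alpha e_\alpha\in V\otimes\hcA_u$ is the operator with matrix entries $\sum_i\frac{\d f^\alpha}{\d u^\beta_i}\d^i$.

\smallskip

\item A matrix of differential operators $K=(K^{\alpha\beta})$ defines the bracket
$$
\{\of,\oh\}_K:=\int\frac{\delta\of}{\delta u^\alpha}K^{\alpha\beta}\Big(\frac{\delta\oh}{\delta u^\beta}\Big)dx=\int\eta\big(\nabla\of,P(\nabla\oh)\big)dx,\qquad P:=K\eta,
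$$
which we also denote by $\{\of,\oh\}^P$. We call $K$ \emph{Poisson} if this is a Lie bracket. Poisson operators $K_1,K_2$ are \emph{compatible} if $K_2-\lambda K_1$ is Poisson for all $\lambda\in\mbC$.

\smallskip

\item We will also let the coefficients of operators depend polynomially on $x$, with $\d x=x\d+1$ and $x^*=x$. The \emph{degree} is defined by $\deg u^\alpha_k=k$, $\deg\d=1$ and $\deg x=\deg\eps=-1$.
\end{itemize}

\medskip

Let $\psi_i$ be the psi-classes on $\oM_{g,n}$, let $\lambda_g$ be the top Chern class of the Hodge bundle, and let $\DR_g(a)\in H^{2g}(\oM_{g,n})$ be the DR cycle with integer multiplicities $a=(a_1,\ldots,a_n)$, $\sum a_i=0$. The class $\lambda_g\DR_g(a)$ is a homogeneous polynomial of degree $2g$ in $a$ (see Theorem~\ref{theorem:Hain}). All generating series below are read according to the following rule:
\begin{quote}
\emph{substitute $a_1=-a_2-\cdots-a_n$ and, for $i\ge2$, let $a_i$ act as $\d$ on the vector inserted at the $i$-th marked point.}
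\end{quote}
Under $\int dx$, integration by parts shows that $a_1$ also acts as $\d$ on the first vector, so all marked points are then on the same footing. Put
\begin{align*}
g_{\alpha,d}&:=\sum_{g,n\ge0}\frac{\eps^{2g}}{n!}\int_{\oM_{g,n+1}}\lambda_g\DR_g(a)\,\psi_1^d\,c_{g,n+1}(e_\alpha\otimes u^{\otimes n}),\qquad d\ge0,\\
\og&:=\int\Big(\sum_{g\ge0,\,n\ge1}\frac{\eps^{2g}}{n!}\int_{\oM_{g,n}}\lambda_g\DR_g(a)\,c_{g,n}(u^{\otimes n})\Big)dx,
\end{align*}
so that $\frac{\delta\og}{\delta u^\alpha}=g_{\alpha,0}$. Put also $\og_{\alpha,d}:=\int g_{\alpha,d}\,dx$ and $\og_{\alpha,-1}:=\int\eta_{\alpha\beta}u^\beta dx$.

\begin{definition}[\cite{Bur15}]
The \emph{DR hierarchy} consists of the flows $\frac{\d u}{\d t^\alpha_d}=\d(\nabla\og_{\alpha,d})$, $d\ge0$, generated by the functionals $\og_{\alpha,d}$ and the Poisson operator $\eta^{-1}\d$.
\end{definition}

\section{Bihamiltonian structure}

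Given a homogeneous CohFT, define matrices of differential operators $\hOmega^k$ and a derivation $\hE$ by
\begin{gather*}
(\hOmega^k)^{\alpha\beta}:=\eta^{\alpha\gamma}\eta^{\beta\nu}\sum_{i\ge k}\binom{i}{k}\frac{\d}{\d u^\nu_i}\Big(\frac{\delta\og}{\delta u^\gamma}\Big)\d^{i-k},\qquad\hOmega:=\hOmega^0,\\
\hE:=\sum_{n\ge0}\big((1-q_\alpha)u^\alpha_n+\delta_{n,0}r^\alpha\big)\frac{\d}{\d u^\alpha_n}+\frac{1-\delta}{2}\eps\frac{\d}{\d\eps}.
\end{gather*}

\begin{definition}[\cite{BRS21}]
Let $\hE(\hOmega)$ and $\hOmega_x$ be obtained from $\hOmega$ by applying $\hE$ and $\d$ coefficientwise. Then
$$
K^\DR:=\hE(\hOmega)\,\d+\hOmega_x\big(\tfrac12-\mu\big)+\d\,\hOmega^1\d.
$$
\end{definition}

\begin{conjecture}[\cite{BRS21}]\label{conjecture:main}
For a homogeneous CohFT the following holds.
\begin{enumerate}
\item $K^\DR$ is a Poisson operator compatible with $\eta^{-1}\d$.
\item For $1\le\alpha\le N$ and $d\ge-1$,
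\begin{equation}\label{eq:recursion}
\{\cdot,\og_{\alpha,d}\}_{K^\DR}=\big(d+\tfrac32+\mu_\alpha\big)\{\cdot,\og_{\alpha,d+1}\}_{\eta^{-1}\d}+A^\beta_\alpha\{\cdot,\og_{\beta,d}\}_{\eta^{-1}\d}.
\end{equation}
\end{enumerate}
\end{conjecture}

\begin{remark}
We will work with a shorter formula for $K^\DR$. A dimension count \cite[Lemma~1.14]{BRS21} eliminates $\hE$ from the definition:
$$
K^\DR=\d\,\hOmega\big(\tfrac12-\mu\big)+\big(\tfrac12-\mu\big)\hOmega\,\d+A\eta^{-1}\d+\d\,\hOmega^1\d.
$$
Since $[\d^i,x]=i\d^{i-1}$, we have $\hOmega^1=[\hOmega,x]$, and so $\d\hOmega^1\d=\d\hOmega x\d-(x\d+1)\hOmega\d$. Using $\mu\eta=-\eta\mu$, we find for $Q:=K^\DR\eta$ and $\Omega:=\hOmega\eta$ that
\begin{equation}\label{eq:Q}
Q=\d\,\Omega B-B\,\Omega\,\d+A\d,\qquad\text{where}\quad B:=x\d+\tfrac12+\mu.
\end{equation}
Note that $B^*=-B$ and $\d B=(B+1)\d$. The operator $\Omega$ is the linearization of $\nabla\og$, hence $\Omega^*=\Omega$ and $Q^*=-Q$.
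\end{remark}

\begin{theorem}[\cite{BR24}]\label{theorem:main}
Conjecture~\ref{conjecture:main} holds for every semisimple homogeneous CohFT.
\end{theorem}

From now on we fix such a CohFT. The next two sections establish the quadratic relation, and Section~\ref{section:proof} deduces the theorem from it.

\section{Sums over stable trees}\label{section:trees}

\subsection{Three known formulas}

The class $\lambda_g$ vanishes on boundary strata with a nonseparating node. On the stratum of a stable tree it restricts to the product of the top Hodge classes of the vertices. The \emph{multiplicity} $k$ of an edge of a stable tree is the sum of the $a_i$ over the legs on one side of the edge; only $k^2$ will matter. Put
$$
\Theta:=\frac12\sum_{i=1}^na_i^2\psi_i-\frac12\sum_\Delta k_\Delta^2[\Delta]\in H^2(\oM_{g,n}),
$$
where $\Delta$ runs over the boundary divisors given by stable trees with one edge, and $k_\Delta$ is the multiplicity of that edge.

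\begin{theorem}[{\cite{Hai13,GZ14,MW13}, see \cite[Section~2]{CGJZ18}}]\label{theorem:Hain}
We have
$$
\lambda_g\DR_g(a)=\lambda_g\frac{\Theta^g}{g!},\qquad\lambda_g\Theta^{g+1}=0.
$$
\end{theorem}

\begin{theorem}[\cite{FP03}]\label{theorem:lambda}
There are constants $b_g$, $g\ge0$, such that for $\sum d_i=2g-3+n$
$$
\int_{\oM_{g,n}}\lambda_g\psi_1^{d_1}\cdots\psi_n^{d_n}=\frac{(2g-3+n)!}{d_1!\cdots d_n!}\,b_g.
$$
\end{theorem}

For other values of $\sum d_i$ this integral vanishes for dimension reasons.

\medskip

By a \emph{sum over stable graphs} we mean a class $\sum_\Gamma\frac{1}{|\Aut\Gamma|}\xi_{\Gamma*}(\gamma_\Gamma)$. Here $\xi_\Gamma$ is the gluing map of the graph, and $\gamma_\Gamma$ is obtained by contracting multilinear forms placed at the vertices with vectors at the legs and bivectors at the edges. We identify a bivector $v\otimes w$ with the endomorphism $v\,\eta(w,\cdot)$, and write $\psi',\psi''$ for the psi-classes of the two halves of an edge. Let $\omega_{g,n}$ be the degree zero part of $c_{g,n}$. Its value on $v_1\otimes\cdots\otimes v_n$ depends only on $g$ and $v_1\bullet\cdots\bullet v_n$.

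\begin{theorem}[{\cite[Theorem~1 and Section~8]{Tel12}, in the form given in \cite{PPZ15}}]\label{theorem:Teleman}
There is a series $F(z)\in1+z\End(V)[[z]]$ with $F(z)F(-z)^*=1$ and
\begin{equation}\label{eq:F}
z^2F'(z)+[A,F(z)]=zF(z)\mu
\end{equation}
such that $c_{g,n}(\otimes_iv_i)$ is the sum over stable graphs with $F(\psi_i)v_i$ at the $i$-th leg, $\frac{1-F(\psi')F(\psi'')^*}{\psi'+\psi''}$ at each edge, and
$$
\omega^T_{h,m}:=\sum_{l\ge0}\frac{1}{l!}(\pi_l)_*\,\omega_{h,m+l}\big(\,\cdot\,\otimes T(\psi_{m+1})\otimes\cdots\otimes T(\psi_{m+l})\big),\qquad T(z):=z(e-F(z)e),
$$
at each vertex of genus $h$ and valence $m$. Here $\pi_l$ forgets the last $l$ points. The classes $\omega^T_{h,m}$ satisfy the splitting axioms.
\end{theorem}

The usual $R$-matrix is $R=F^{-1}$, and~\eqref{eq:F} is equivalent to the usual recursion $[R_{m+1},A]=(m+\mu)R_m$ for its coefficients. This theorem is the only place where semisimplicity is used.

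\subsection{Multiplication by the exponential of the theta class}

\begin{lemma}\label{lemma:trees}
The class $\lambda_ge^\Theta c_{g,n}(\otimes_iv_i)$ is the sum over stable trees with $\lambda_h\omega^T_{h,m}$ at the vertices, $e^{a_i^2\psi_i/2}F(\psi_i)v_i$ at the legs, and
\begin{equation}\label{eq:edge}
\frac{1-e^{k^2(\psi'+\psi'')/2}F(\psi')F(\psi'')^*}{\psi'+\psi''}
\end{equation}
at each edge of multiplicity $k$.
\end{lemma}

\begin{proof}
The normal bundle of a branch of the boundary has first Chern class $-\psi'-\psi''$. This has two standard consequences. First, $\Theta$ restricts on the stratum of a tree to the sum of the classes~$\Theta$ of the vertices, where the halves of an edge have multiplicities $\pm k$. Second, $e^\Theta$ is the sum over stable trees with $1$ at the vertices, $e^{a_i^2\psi_i/2}$ at the legs and $\frac{1-y}{\psi'+\psi''}$ at the edges, where $y:=e^{k^2(\psi'+\psi'')/2}$. This is Pixton's expansion, see~\cite{CJ18}.

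Multiply the formula of Theorem~\ref{theorem:Teleman} by $\lambda_ge^\Theta$. Only trees survive. Expand $e^\Theta$ at each of their vertices, and split $\lambda_h\omega^T_{h,m}$ along the new edges. We get a sum over trees in which every edge is either old, with the factor $y\frac{1-F(\psi')F(\psi'')^*}{\psi'+\psi''}$, or new, with the factor $\frac{1-y}{\psi'+\psi''}$. These two factors add up to~\eqref{eq:edge}.
\end{proof}

\section{Two-point operators}

\subsection{Definitions}

For $p,q\ge0$ define an operator $\Omega_{p,q}$ by
\begin{equation}\label{eq:Omega}
\eta\big(v,\Omega_{p,q}(\phi)\big):=\sum_{g,n\ge0}\frac{\eps^{2g}}{n!}\int_{\oM_{g,n+2}}\lambda_g\DR_g(a)\,\psi_1^p\psi_2^q\,c_{g,n+2}(v\otimes\phi\otimes u^{\otimes n}),
\end{equation}
where $v\in V$ and $\phi$ is a $V$-valued function of $x$. Then $\Omega_{p,0}$ is the linearization of
$$
G_p:=\eta^{\alpha\beta}g_{\alpha,p}\,e_\beta,
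$$
and in particular $\Omega_{0,0}=\Omega$. Exchanging the first two points gives $\Omega_{p,q}^*=\Omega_{q,p}$. With the convention $\Omega_{-1,0}=\Omega_{0,-1}:=1$, we therefore have
\begin{equation}\label{eq:gradient}
\nabla\og_{\alpha,d}=\Omega_{0,d}(e_\alpha),\qquad d\ge-1.
\end{equation}

Define $\tOmega_{p,q}$ by~\eqref{eq:Omega} with $e^\Theta$ in place of $\DR_g(a)$. The term containing $\eps^{2g}\Theta^j$ has degree $2j-2g$, so Theorem~\ref{theorem:Hain} says that
\begin{equation}\label{eq:top degree}
\tOmega_{p,q}=\Omega_{p,q}+(\text{terms of negative degree}),\qquad\deg\Omega_{p,q}=0.
\end{equation}

The legs and edges of Lemma~\ref{lemma:trees} correspond to the series of operators
$$
\Phi(z)=\sum_{p\ge0}\Phi_pz^p:=F(z)e^{z\d^2/2},\qquad E(z,w)=\sum_{p,q\ge0}E_{p,q}z^pw^q:=\frac{1-\Phi(z)\Phi(w)^*}{z+w}.
$$
Bold letters will denote matrices of operators indexed by $p,q\ge0$, with the adjoint $(\bX^*)_{p,q}:=(X_{q,p})^*$. Thus $\bOmega:=(\tOmega_{p,q})$ and $\bE:=(E_{p,q})$, while $\bPhi:=(\Phi_{p-q})$ is the lower triangular matrix of multiplication by $\Phi(z)$ in the basis $1,z,z^2,\ldots$

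\medskip

The \emph{weight} of a monomial is the total number of its factors $u^\alpha_k$ and $\eps$. In this section we allow all series of functions or operators that have finitely many terms of each weight. A bold matrix is \emph{small} if it has no terms of weight zero and finitely many nonzero entries in each weight. In all matrix products below, each entry is a finite sum in each weight.

\subsection{Technical results}

\begin{lemma}\label{lemma:path}
There is a small matrix $\bH=(H_{p,q})$ of operators of order zero such that
\begin{gather}
\bOmega=\bPhi^*\bX\bPhi,\qquad\text{where}\quad\bX:=\bH+\bH\bE\bH+\bH\bE\bH\bE\bH+\cdots,\label{eq:path}\\
[A,H_{p,q}]=0,\qquad(p+1)H_{p+1,q}=(q+1)H_{p,q+1}.\label{eq:H}
\end{gather}
\end{lemma}

\begin{proof}
Substitute Lemma~\ref{lemma:trees} in the definition of $\tOmega_{p,q}$. Compute the multiplicity of each edge on the side not containing leg~$1$. By the Leibniz rule, it acts as $\d$ on the whole contribution of that side. Likewise, $-a_1$ acts as $\d$ on the contribution of the whole tree.

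A tree contains a unique path from leg~$1$ to leg~$2$, and its automorphisms fix this path. Every other half-edge at a vertex of the path carries a \emph{branch}: either a leg with the insertion $u$, or an edge followed by a tree all of whose legs have the insertion $u$. The contribution of a branch is a $V$-valued power series in the psi-class $z$ of the half-edge, and it does not depend on the rest of the tree. Let $t(z)$ be the sum of these contributions, a branch of genus $g$ with $n$ labelled legs being counted with the factor $\eps^{2g}/(n!\,|\Aut|)$. By stability, every branch has positive weight $2g+n$, and there are finitely many branches of each weight.

Summing over the genus of a vertex of the path and over the unordered collections of branches attached to it, we obtain the matrices of functions $H_{p,q}$ given by
$$
\eta(v,H_{p,q}v')=\sum_{\substack{h,m,l\ge0\\2h+m>0}}\frac{\eps^{2h}}{m!\,l!}\int_{\oM_{h,2+m+l}}\lambda_h\psi_1^p\psi_2^q\,\omega_{h,2+m+l}\big(v\otimes v'\otimes t(\psi)^{\otimes m}\otimes T(\psi)^{\otimes l}\big),
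$$
where each $t$ and $T$ is evaluated at the psi-class of its own point. We used the projection formula here: $\lambda_h$ is compatible with forgetful maps, and the classes $\psi_i-\pi_l^*\psi_i$ are annihilated by the product of the psi-classes of the $l$ forgotten points. A summand has weight at least $2h+m$, and since $T(z)=O(z^2)$ it vanishes unless $p+q+l<2h+m$. Hence $\bH$ is small.

Now read the path from leg~$1$ to leg~$2$. The first leg contributes $\bPhi^*$, each vertex contributes~$\bH$, each edge contributes $\bE$, and the second leg contributes $\bPhi$. This proves~\eqref{eq:path}.

The first equality in~\eqref{eq:H} holds because the integrand depends on $v,v'$ only through $v\bullet v'$. The second holds because, by Theorem~\ref{theorem:lambda}, the matrix $p!\,q!\,H_{p,q}$ depends only on $p+q$.
\end{proof}

Put $C:=A-x^2/2$, so that $C^*=C$. Let $\bD$ and $\bM$ be the matrices of the operators $z^2\d_z+z+C$ and $z^2\d_z+z+C+zB$ in the basis $1,z,z^2,\ldots$ Their nonzero entries are
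$$
D_{p,p}=M_{p,p}=C,\qquad D_{p+1,p}=p+1,\qquad M_{p+1,p}=p+1+B.
$$
Let $\bB$ be the matrix whose only nonzero entry is $B$, in position $(0,0)$.

\begin{lemma}\label{lemma:commutation}
We have
$$
\text{\rm(a)}\ \ \bH\bD=\bD^*\bH,\qquad\text{\rm(b)}\ \ \bD\bPhi=\bPhi\bM,\qquad\text{\rm(c)}\ \ \bD\bE-\bE\bD^*=-\bPhi\bB\bPhi^*.
$$
\end{lemma}

\begin{proof}
The operators $H_{p,q}$ have order zero, so they commute with $x$. Thus (a) follows from~\eqref{eq:H}.

Since $xe^{z\d^2/2}=e^{z\d^2/2}(x-z\d)$, we have
$$
\big[-\tfrac12x^2,\Phi(z)\big]=\Phi(z)\big(z(x\d+\tfrac12)-\tfrac12z^2\d^2\big).
$$
On the other hand, \eqref{eq:F} gives $z^2\Phi'(z)+[A,\Phi(z)]=\Phi(z)\big(z\mu+\tfrac12z^2\d^2\big)$. The sum of these equalities is
\begin{equation}\label{eq:Phi}
(z^2\d_z+\ad_C)\big(\Phi(z)\big)=z\Phi(z)B,
\end{equation}
which is (b).

The adjoint of~\eqref{eq:Phi} can be written as $(-w^2\d_w+\ad_C)\big(\Phi(w)^*\big)=wB\Phi(w)^*$. Apply the derivation $z^2\d_z-w^2\d_w+\ad_C$ to the equality $(z+w)E=1-\Phi(z)\Phi(w)^*$ and divide by $z+w$. The result is
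$$
(z^2\d_z+z-w^2\d_w-w+\ad_C)(E)=-\Phi(z)B\Phi(w)^*,
$$
whose coefficient of $z^pw^q$ is the entry $(p,q)$ of (c).
\end{proof}

\subsection{The quadratic relation}

\begin{proposition}\label{proposition:relation}
For all $p,q\ge0$,
\begin{align}
\Omega_{p,0}B\,\Omega_{0,q}&=(B-p-1)\Omega_{p+1,q}+\Omega_{p,q+1}(B+q+1)+[\Omega_{p,q},A],\label{eq:second relation}\\
\Omega_{p,0}\,\d\,\Omega_{0,q}&=\d\,\Omega_{p+1,q}+\Omega_{p,q+1}\d.\label{eq:first relation}
\end{align}
\end{proposition}

\begin{proof}
Note that $\bX=(1+\bX\bE)\bH=\bH(1+\bE\bX)$. Multiplying Lemma~\ref{lemma:commutation}(a) by $1+\bX\bE$ on the left and by $1+\bE\bX$ on the right, we get $\bX\bD(1+\bE\bX)=(1+\bX\bE)\bD^*\bX$. By~(c), this means that
$$
\bX\bD-\bD^*\bX=\bX\bPhi\bB\bPhi^*\bX.
$$
Multiply by $\bPhi^*$ on the left and by $\bPhi$ on the right. By~(b), its adjoint and~\eqref{eq:path}, we obtain $\bOmega\bM-\bM^*\bOmega=\bOmega\bB\bOmega$, that is,
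$$
\tOmega_{p,q+1}(B+q+1)+(B-p-1)\tOmega_{p+1,q}+\big[\tOmega_{p,q},A-\tfrac12x^2\big]=\tOmega_{p,0}B\,\tOmega_{0,q}.
$$
The operators $A$ and $B$ have degree $0$, and $x^2$ has degree $-2$. So, by~\eqref{eq:top degree}, the degree zero part of this equality is~\eqref{eq:second relation}.

The substitution $x\mapsto x+1$ is an automorphism of the algebra of operators. It fixes $A$ and all $\Omega_{p,q}$, and sends $B$ to $B+\d$. Applying it to~\eqref{eq:second relation} and subtracting~\eqref{eq:second relation} gives~\eqref{eq:first relation}.
\end{proof}

\section{Proof of Theorem~\ref{theorem:main}}\label{section:proof}

Take $q=0$ in Proposition~\ref{proposition:relation}. Multiply~\eqref{eq:first relation} by $B$ and~\eqref{eq:second relation} by $\d$, both on the right, and subtract. The terms with $\Omega_{p,1}$ cancel, because $\d B=(B+1)\d$. By~\eqref{eq:Q}, what remains is
\begin{equation}\label{eq:main}
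\Omega_{p,0}\,Q=\d\,\Omega_{p+1,0}B-(B-p-1)\Omega_{p+1,0}\,\d+A\,\Omega_{p,0}\,\d.
\end{equation}
This also holds for $p=-1$, where it is~\eqref{eq:Q} itself.

\subsection{The bihamiltonian recursion}

The adjoint of~\eqref{eq:main}, with $p=d\ge-1$, reads
$$
Q\,\Omega_{0,d}=\d\,\Omega_{0,d+1}(B+d+1)+\d\,\Omega_{0,d}A-B\,\Omega_{0,d+1}\d.
$$
Apply both sides to the constant vector $e_\alpha$. Since $\d(e_\alpha)=0$ and $B(e_\alpha)=(\frac12+\mu_\alpha)e_\alpha$, formula~\eqref{eq:gradient} gives
$$
Q(\nabla\og_{\alpha,d})=\big(d+\tfrac32+\mu_\alpha\big)\d(\nabla\og_{\alpha,d+1})+A^\beta_\alpha\,\d(\nabla\og_{\beta,d}).
$$
This proves Part~(2) of Conjecture~\ref{conjecture:main}.

\subsection{The Jacobi identity}

Let $s$ be a formal parameter. Consider the following change of variables and its linearization:
$$
U:=u+\sum_{p\ge0}s^{p+1}\d^{p+1}(G_p),\qquad J:=\sum_{p\ge-1}(s\d)^{p+1}\Omega_{p,0}.
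$$

\begin{proposition}\label{proposition:Darboux}
We have $J\d J^*=\d$ and $J(B-sQ)J^*=B-sA\d$.
\end{proposition}

\begin{proof}
For $p,q\ge0$ put $Y_{p,q}:=s(s\d)^p\,\Omega_{p,q}\,\d(-s\d)^q$, and let $I:=1+\sum_pY_{p,0}$. Then
$$
J\d=\d I,\qquad J^*=1-\sum_qY_{0,q}.
$$
Relation~\eqref{eq:first relation} gives $Y_{p,0}Y_{0,q}=Y_{p+1,q}-Y_{p,q+1}$. The sum of these products over $p,q\ge0$ telescopes to $\sum_pY_{p,0}-\sum_qY_{0,q}$. Therefore $IJ^*=1$, and so $J\d J^*=\d$.

Next, multiply~\eqref{eq:main} by $s(s\d)^{p+1}$ on the left and sum over $p\ge-1$. Since $\d^{p+1}(B-p-1)=B\d^{p+1}$, we get
$$
sJQ=(J-1)B-B(I-1)+sAJ\d.
$$
Equivalently, $J(B-sQ)=(B-sA\d)I$. It remains to multiply by $J^*$ on the right.
\end{proof}

Fix $\lambda\in\mbC$ and put
$$
P:=B-s(Q-\lambda\d),\qquad P_0:=B-s(A-\lambda)\d.
$$
Both operators are skew-adjoint, and $JPJ^*=P_0$ by the proposition. They define skew-symmetric brackets on the space of functionals $\cB/\d\cB$, where $\cB:=\cA_u[x][[\eps,s]]$.

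The bracket of $P_0$ satisfies the Jacobi identity, because $P_0$ does not depend on the variables~$u^\alpha_k$. Indeed, let $S_f$ denote the linearization of $\nabla\of$, which is self-adjoint. Then $\nabla\{\of,\oh\}^{P_0}=S_fP_0(\nabla\oh)-S_hP_0(\nabla\of)$, and the six terms of the Jacobi identity cancel in pairs.

The substitution $\sigma\colon u^\alpha_k\mapsto\d^k(U^\alpha)$ is the identity modulo $s$, so it is an automorphism of~$\cB$, and it commutes with $\d$. The chain rule gives $\nabla(\sigma\of)=J^*(\sigma\nabla\of)$. Hence
$$
\{\sigma\of,\sigma\oh\}^P=\int\eta\big(\sigma\nabla\of,JPJ^*(\sigma\nabla\oh)\big)dx=\sigma\{\of,\oh\}^{P_0},
$$
and the bracket of $P$ satisfies the Jacobi identity as well.

Finally, $\hLambda_u$ embeds in $\cB/\d\cB$, since an element of the kernel has zero variational derivatives. Write the Jacobi identity of $P$ for three elements of $\hLambda_u$ and take the coefficient of $s^2$. This is the Jacobi identity of $Q-\lambda\d$. Thus $K^\DR-\lambda\eta^{-1}\d$ is Poisson for every $\lambda\in\mbC$, which is Part~(1) of Conjecture~\ref{conjecture:main}. Theorem~\ref{theorem:main} is proved.\qed

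\medskip

\begin{remark}
The argument of~\cite{BR24} also identifies $K^\DR$ with the second DZ operator. Given the DR/DZ equivalence, this follows from Theorem~\ref{theorem:main}, because for any integral domain $\cR\supset\cA_u$ at most one operator with coefficients in $\cR[[\eps]]$ satisfies the recursion~\eqref{eq:recursion}.

Indeed, the leading term in $\eps$ of the difference of two such operators has some finite order $m$ and annihilates the vectors
$$
\xi_{\alpha,j}:=\nabla\og_{\alpha,j-1}\big|_{\eps=0}=\frac{1}{j!}\,u^{\bullet j}\bullet e_\alpha+O(u^{j+1}),\qquad j\ge0.
$$
The square matrix $\big(\d^i(\xi_{\alpha,j})\big)_{0\le i,j\le m}$ is block unitriangular at the point $u=0$, $u_x=e$, $u_{xx}=\cdots=0$. So its determinant is nonzero, and the leading term must vanish.

By construction, the second DZ operator satisfies the recursion for the DZ Hamiltonians, and its coefficients are formal power series centred at this point (see~\cite[Section~5]{BR24}). The Miura transformation of~\cite{BLS24} therefore takes it to $K^\DR$. In particular its polynomiality, which~\cite{BR24} takes from~\cite{LWZ21}, is here a consequence.
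\end{remark}

\begin{thebibliography}{CGJZ18}

\bibitem[BLS24]{BLS24} X. Blot, D. Lewa\'nski, S. Shadrin, \emph{On the strong DR/DZ equivalence conjecture}, arXiv:2405.12334.

\bibitem[BB21]{BB21} O. Brauer, A. Buryak, \emph{The bihamiltonian structures of the DR/DZ hierarchies at the approximation up to genus one}, arXiv:2107.06076.

\bibitem[Bur15]{Bur15} A. Buryak, \emph{Double ramification cycles and integrable hierarchies}, Comm. Math. Phys. 336 (2015), 1085--1107.

\bibitem[BPS12]{BPS12} A. Buryak, H. Posthuma, S. Shadrin, \emph{A polynomial bracket for the Dubrovin--Zhang hierarchies}, J. Differential Geom. 92 (2012), 153--185.

\bibitem[BR16]{BR16} A. Buryak, P. Rossi, \emph{Recursion relations for double ramification hierarchies}, Comm. Math. Phys. 342 (2016), 533--568.

\bibitem[BR21]{BR21} A. Buryak, P. Rossi, \emph{Quadratic double ramification integrals and the noncommutative KdV hierarchy}, Bull. Lond. Math. Soc. 53 (2021), 843--854.

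\bibitem[BR24]{BR24} A. Buryak, P. Rossi, \emph{Bihamiltonian structure of the DR hierarchy in the semisimple case}, arXiv:2408.12397.

\bibitem[BRS21]{BRS21} A. Buryak, P. Rossi, S. Shadrin, \emph{Towards a bihamiltonian structure for the double ramification hierarchy}, Lett. Math. Phys. 111 (2021), article 13.

\bibitem[BS22]{BS22} A. Buryak, S. Shadrin, \emph{Tautological relations and integrable systems}, arXiv:2210.07552.

\bibitem[BSSZ15]{BSSZ15} A. Buryak, S. Shadrin, L. Spitz, D. Zvonkine, \emph{Integrals of $\psi$-classes over double ramification cycles}, Amer. J. Math. 137 (2015), 699--737.

\bibitem[CMS26]{CMS26} G. Carlet, D. Makris, S. Shadrin, \emph{Lifts of partial cohomological field theories and examples of bi-Hamiltonian structures in the non-semisimple case}, arXiv:2607.22084.

\bibitem[CGJZ18]{CGJZ18} E. Clader, S. Grushevsky, F. Janda, D. Zakharov, \emph{Powers of the theta divisor and relations in the tautological ring}, Int. Math. Res. Not. (2018), arXiv:1605.05425.

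\bibitem[CJ18]{CJ18} E. Clader, F. Janda, \emph{Pixton's double ramification cycle relations}, Geom. Topol. 22 (2018), 1069--1108.

\bibitem[Dub96]{Dub96} B. Dubrovin, \emph{Geometry of 2D topological field theories}, Lecture Notes in Math. 1620, Springer, 1996, 120--348.

\bibitem[DZ01]{DZ01} B. Dubrovin, Y. Zhang, \emph{Normal forms of hierarchies of integrable PDEs, Frobenius manifolds and Gromov--Witten invariants}, arXiv:math/0108160.

\bibitem[FP03]{FP03} C. Faber, R. Pandharipande, \emph{Hodge integrals, partition matrices, and the $\lambda_g$ conjecture}, Ann. of Math. 157 (2003), 97--124.

\bibitem[GP98]{GP98} E. Getzler, R. Pandharipande, \emph{Virasoro constraints and the Chern classes of the Hodge bundle}, Nuclear Phys. B 530 (1998), 701--714.

\bibitem[Giv01]{Giv01} A. Givental, \emph{Gromov--Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001), 551--568.

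\bibitem[GZ14]{GZ14} S. Grushevsky, D. Zakharov, \emph{The double ramification cycle and the theta divisor}, Proc. Amer. Math. Soc. 142 (2014), 4053--4064.

\bibitem[Hai13]{Hai13} R. Hain, \emph{Normal functions and the geometry of moduli spaces of curves}, Handbook of Moduli, Vol.~I, International Press, 2013, 527--578.

\bibitem[JPPZ17]{JPPZ17} F. Janda, R. Pandharipande, A. Pixton, D. Zvonkine, \emph{Double ramification cycles on the moduli spaces of curves}, Publ. Math. IH\'ES 125 (2017), 221--266.

\bibitem[KM94]{KM94} M. Kontsevich, Yu. Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994), 525--562.

\bibitem[LWZ21]{LWZ21} S.-Q. Liu, Z. Wang, Y. Zhang, \emph{Linearization of Virasoro symmetries associated with semisimple Frobenius manifolds}, arXiv:2109.01846.

\bibitem[MW13]{MW13} S. Marcus, J. Wise, \emph{Stable maps to rational curves and the relative Jacobian}, arXiv:1310.5981.

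\bibitem[PPZ15]{PPZ15} R. Pandharipande, A. Pixton, D. Zvonkine, \emph{Relations on $\oM_{g,n}$ via $3$-spin structures}, J. Amer. Math. Soc. 28 (2015), 279--309.

\bibitem[Tel12]{Tel12} C. Teleman, \emph{The structure of 2D semi-simple field theories}, Invent. Math. 188 (2012), 525--588.

\bibitem[Wan24]{Wan24} X. Wang, \emph{Hodge integrals and $\lambda_g$ conjecture with target varieties}, arXiv:2412.05287.

\end{thebibliography}

\end{document}
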